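\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}[1]{NN$_{\mathrm{#1}}$}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Neumann-Neumann time domain decomposition for parabolic optimal control problems: sharp convergence with many subdomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Neumann-Neumann algorithms in time of Gander and Lu for parabolic optimal control problems, with any number of subdomains of any lengths. For their primal algorithm we prove the sharp convergence factor $1/\cosh(2\sigma_1H)$. Here $H$ is the smallest subdomain length, the two end subdomains being counted twice, and $\sigma_1$ is the slowest decay rate of the optimality system. With Chebyshev relaxation, $k$ iterations reduce the error by $1/\cosh(2k\sigma_1H)$, and on long chains no method with the same range of communication does better. We also decide when the equioscillation parameter is optimal, a question left open even for two subdomains. For equal subdomains, it is optimal exactly when their number is even. For the dual algorithm we find the exact threshold on the final penalty beyond which convergence is lost. Finally, we extend the sharp bound to nonsymmetric and time-dependent operators by means of a Robin correction step.
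\end{abstract}

\paragraph{Keywords:} Time domain decomposition, Neumann-Neumann algorithm, Parabolic optimal control problems, Weak scalability, Optimal relaxation.

\paragraph{MSC codes:} 65M12, 65M55, 65Y05, 49N10.

\section{Introduction}
Let $\Omega\subset\R^{m}$ be a bounded domain, let $\nu>0$ and $\gamma\ge0$, and let $\hat y$ be a target that is continuous in time. The model problem of this paper is the minimization of
\begin{equation}\label{eq:J}
J(y,u):=\frac12\int_0^T|y-\hat y|^2\,dt+\frac\gamma2|y(T)-\hat y(T)|^2+\frac\nu2\int_0^T|u|^2\,dt
\end{equation}
under the constraint $\partial_ty-\Delta y=u$, $y(0)=y_0$, with homogeneous Dirichlet conditions on $\partial\Omega$. After discretization in space, $-\Delta$ becomes a matrix $A\in\R^{n\times n}$, and the $L^2(\Omega)$ norm $|\cdot|$ becomes the Euclidean norm. The optimal control is $u=\nu^{-1}\lambda$, where
\begin{equation}\label{eq:opt}
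\left\{\begin{aligned}
\dot y+Ay&=\nu^{-1}\lambda,& y(0)&=y_0,\\
\dot\lambda-A^T\lambda&=y-\hat y,& \lambda(T)+\gamma y(T)&=\gamma\hat y(T),
\end{aligned}\right.
\end{equation}
see~\cite{Troltzsch2010}. This is a boundary value problem in time, so one can solve it in parallel by decomposing $(0,T)$. Methods of this kind include multiple shooting~\cite{Heinkenschloss2005}, nonoverlapping Schwarz methods~\cite{GanderKwok2016,Kwok2017,GanderLuSchwarz}, overlapping Schwarz methods~\cite{Zhao2025} and Dirichlet-Neumann methods~\cite{GanderLuI}.

Gander and Lu~\cite{GanderLuII} introduced nine Neumann-Neumann (NN) algorithms for~\eqref{eq:opt} and computed their convergence factors for two subdomains and symmetric $A$. The fastest ones in their study are \NN{2a}, which acts on the primal state, and \NN{3a}, which acts on the dual state. They proposed a relaxation parameter $\theta^*$ by equioscillation between the eigenvalues $0$ and $\infty$ of $A$, and left open when $\theta^*$ is optimal, even for $\gamma=0$. Many subdomains and more general constraints are mentioned there without analysis.

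For many subdomains, the closest results that we know are the following two. Lu and Vanzan~\cite{LuVanzan2026} proved weak scalability of the parallel Schwarz method in time, for equal subdomains, $\gamma=0$, and $A$ diagonalizable with positive eigenvalues. Chaouqui, Ciaramella, Gander and Vanzan~\cite{Chaouqui2018} proved weak scalability of the NN method for an elliptic problem on a chain of equal and sufficiently wide subdomains. We prove the following for NN algorithms in time.
\begin{itemize}
\item \NN{2a} converges on every partition, with an explicit and sharp factor that does not depend on the number of subdomains, on $\gamma$, or on the largest eigenvalue of $A$ (Theorem~\ref{thm:main}).
\item The optimal relaxation parameter, and the cases in which it equals $\theta^*$, are characterized for every partition (Theorem~\ref{thm:theta}).
\item On long chains, \NN{2a} with Chebyshev relaxation is optimal among all methods with the same range of communication, including the constant (Theorem~\ref{thm:lower}).
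\item \NN{3a} can fail for every relaxation parameter, already with two subdomains, and we determine exactly when (Theorem~\ref{thm:dual}).
\item The bound extends, still in sharp form, to nonsymmetric and time-dependent $A$ (Theorem~\ref{thm:general}). This covers convection-diffusion uniformly in the mesh size.
\end{itemize}
Several of our tools are classical. Grouping strips by two alternating colors goes back at least to Dryja and Proskurowski~\cite{Dryja1985}. The lower spectral bound for NN methods is standard~\cite{Toselli2005}, and so is Dirichlet-Neumann bracketing. Chebyshev polynomials were related to the decay of inverses of band matrices in~\cite{Demko1984}, and lower bounds based on the range of communication are used in distributed optimization~\cite{Scaman2017}. Robin corrections for convection-diffusion were used in space in~\cite{Achdou2000}, and energy estimates for decomposition in time in~\cite{Kwok2017}.

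Except in Section~\ref{sec:general}, $A$ is symmetric with eigenvalues $0\le d_1\le\dots\le d_n$. For zero data, the components $(z,\mu)$ of $(y,\lambda)$ along an eigenvector with eigenvalue $d$ satisfy
\begin{equation}\label{eq:id}
\mu=\nu(\dot z+dz),\qquad z=\dot\mu-d\mu.
\end{equation}
With $\sigma:=\sqrt{d^2+\nu^{-1}}$ and $\omega:=d+\gamma\nu^{-1}$, this gives
\begin{equation}\label{eq:z}
\ddot z=\sigma^2z,\qquad z(0)=0,\qquad \dot z(T)+\omega z(T)=0.
\end{equation}
We write $\sigma_i$ for the value of $\sigma$ at $d=d_i$.

Section~\ref{sec:alg} defines the algorithms and Section~\ref{sec:cv} analyzes them. Section~\ref{sec:general} treats general operators, Section~\ref{sec:ex} evaluates our formulas on the test cases of~\cite{GanderLuII}, and Section~\ref{sec:conclusion} concludes.

\section{Neumann-Neumann algorithms}\label{sec:alg}
Let $N\ge2$ and $0=\alpha_0<\alpha_1<\dots<\alpha_N=T$. The subdomains are $I_j:=(\alpha_{j-1},\alpha_j)$, of lengths $H_j$, and we set
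\begin{equation}\label{eq:H}
H:=\min\{2H_1,H_2,\dots,H_{N-1},2H_N\}.
\end{equation}
Algorithm \NN{2a} iterates on interface values $f=(f_1,\dots,f_{N-1})$ with $f_j\in\R^n$. At iteration $k$, the Dirichlet step solves the differential equations of~\eqref{eq:opt} in each $I_j$, with the original conditions at $0$ and $T$ and with
\begin{equation}\label{eq:Dir}
y_j^k(\alpha_j)=y_{j+1}^k(\alpha_j)=f_j^{k-1},\qquad j=1,\dots,N-1.
\end{equation}
The Neumann step computes corrections $(\psi_j^k,\phi_j^k)$ of $(y,\lambda)$. They solve the same equations with $y_0=0$ and $\hat y=0$, and with~\eqref{eq:Dir} replaced by
\begin{equation}\label{eq:Neu}
\dot\psi_j^k(\alpha_j)=-\dot\psi_{j+1}^k(\alpha_j)=g_j^k:=\dot y_j^k(\alpha_j)-\dot y_{j+1}^k(\alpha_j).
\end{equation}
The update, with a relaxation parameter $\theta>0$, is
\begin{equation}\label{eq:upd}
f_j^k=f_j^{k-1}-\theta\big(\psi_j^k(\alpha_j)+\psi_{j+1}^k(\alpha_j)\big).
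\end{equation}
The other algorithms in Categories II and III of~\cite{GanderLuII} are obtained by exchanging variables as in Table~\ref{tab:variants}. A condition on $\dot\phi$ uses the jump of $\dot\lambda$, with the signs of~\eqref{eq:Neu}. For $N=2$ we recover the algorithms of~\cite{GanderLuII}. We say that an algorithm converges if its error tends to zero for every initial guess.

\begin{table}[ht]
\centering
\caption{The six variants with one unknown per interface.}\label{tab:variants}
\smallskip
\begin{tabular}{l|ccc|ccc}
&\NN{2a}&\NN{2b}&\NN{2c}&\NN{3a}&\NN{3b}&\NN{3c}\\\hline
Dirichlet step&$y$&$y$&$y$&$\lambda$&$\lambda$&$\lambda$\\
Neumann step, left ends&$\dot\psi$&$\dot\phi$&$\dot\psi$&$\dot\phi$&$\dot\psi$&$\dot\psi$\\
Neumann step, right ends&$\dot\psi$&$\dot\phi$&$\dot\phi$&$\dot\phi$&$\dot\psi$&$\dot\phi$\\
update&$\psi$&$\psi$&$\psi$&$\phi$&$\phi$&$\phi$
\end{tabular}
\end{table}

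\section{Convergence analysis}\label{sec:cv}
Let $e^k$ be the error in $f^k$, and fix an eigenvalue $d$. Let $\sigma S_j$ map the interface values of a solution of~\eqref{eq:z} in $I_j$ to its outward derivatives at these interfaces. For $1<j<N$,
\[
S_j=\frac1{\sinh(\sigma H_j)}\begin{pmatrix}\cosh(\sigma H_j)&-1\\-1&\cosh(\sigma H_j)\end{pmatrix},
\]
while $S_1$ and $S_N$ are the numbers
\begin{equation}\label{eq:ends}
s_1=\coth(\sigma H_1),\qquad s_N=\frac{w+\tanh(\sigma H_N)}{1+w\tanh(\sigma H_N)},\qquad w:=\frac\omega\sigma.
\end{equation}
The quadratic form of $\sigma S_j$ is the minimum of $\int_{I_j}(\dot z^2+\sigma^2z^2)$ for given interface values. For $j=1$ one imposes $z(0)=0$, and for $j=N$ one adds $\omega z(T)^2$.

Assemble the $S_j$ with $j\equiv N \pmod 2$ into a matrix $Q$ of order $N-1$, and the other $S_j$ into a matrix $P$. Each interface belongs to one subdomain of each parity. Hence $P$ and $Q$ are block diagonal with blocks $S_j$. The Dirichlet step yields $g^k=\sigma(P+Q)e^{k-1}$, and the bracket in~\eqref{eq:upd} is $\sigma^{-1}(P^{-1}+Q^{-1})g^k$. Therefore $e^k=(I-\theta M(d))e^{k-1}$, with
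\begin{equation}\label{eq:M}
M(d)=(P^{-1}+Q^{-1})(P+Q)=2I+Q^{-1}P+(Q^{-1}P)^{-1}.
\end{equation}
Let $\Lambda$ be the operator that acts as $\sigma(P+Q)$ on each mode, and put $\|e\|^2:=e^T\Lambda e$. The Dirichlet step with data $f^k$ produces a state and a control that satisfy the constraint. Their cost exceeds the minimum of $J$ by $\frac\nu2\|e^k\|^2$, so this is the natural norm.

\subsection{Algorithm \texorpdfstring{\NN{2a}}{NN2a}}

\subsubsection{Convergence factor}
Formula~\eqref{eq:M} has the same form for all $N$, which leads to the following result.

\begin{theorem}\label{thm:main}
Let $x:=\sigma_1H$. The following holds for every $N\ge2$, every partition, and all $\nu>0$ and $\gamma\ge0$.
\begin{enumerate}
\item[(i)] The spectrum of $M(d)$ lies in $[4,4\coth^2(\sigma H)]$.
\item[(ii)] \NN{2a} converges for $0<\theta<\frac12\tanh^2x$. For $\theta=\theta_H:=1/(2+2\coth^2x)$,
\[
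\|e^k\|\le\frac{\|e^{k-1}\|}{\cosh(2x)}.
\]
\item[(iii)] Let $k$ iterations be performed with the parameters $\theta_1,\dots,\theta_k$ given by $\theta_l^{-1}=4+4\sin^2\big(\frac{(2l-1)\pi}{4k}\big)/\sinh^2x$. Then
\[
\|e^k\|\le\frac{\|e^0\|}{\cosh(2kx)}.
\]
The same bound holds for conjugate gradients preconditioned by the Neumann step.
\item[(iv)] Fix $N$, $\nu$, $H$ and $\theta$. The supremum of the convergence factor over all $A$, $\gamma$, $T$ and all partitions with this value of $H$ is
\[
\max\big\{|1-4\theta|,\ |1-4\theta\coth^2(H/\sqrt\nu)|\big\}.
\]
In particular, the range of $\theta$, the parameter $\theta_H$ and the factor in (ii) are sharp for every $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $1<j<N$, the matrix $S_j$ has the eigenvalue $\tanh(\sigma H_j/2)$ with eigenvector $(1,1)$, and the eigenvalue $\coth(\sigma H_j/2)$ with eigenvector $(1,-1)$. The number $s_N$ increases with $w\ge0$, and so lies between $\tanh(\sigma H_N)$ and $\coth(\sigma H_N)$. By~\eqref{eq:H},
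\begin{equation}\label{eq:PQ}
\tanh(\sigma H/2)\,I\le P,\ Q\le\coth(\sigma H/2)\,I.
\end{equation}
Each eigenvalue $r$ of $Q^{-1}P$ thus lies in $[\tanh^2(\sigma H/2),\coth^2(\sigma H/2)]$. The corresponding eigenvalue of $M$ is $2+r+1/r$. Since $\coth(a/2)+\tanh(a/2)=2\coth a$, we obtain (i).

The matrix $M$ is self-adjoint for the inner product given by $P+Q$. Hence, for any polynomial $p$, the norm of $p(M)$ is at most the maximum of $|p|$ on $[4,4\coth^2x]$, for all modes. We have
\[
\frac{\coth^2x+1}{\coth^2x-1}=\cosh(2x),
\]
and (ii) follows. The numbers $\theta_l^{-1}$ are the Chebyshev nodes of this interval. The maximum of $|\prod_l(1-\theta_l\zeta)|$ on it is therefore $1/C_k(\cosh2x)=1/\cosh(2kx)$, where $C_k$ is the Chebyshev polynomial of degree $k$. Conjugate gradients minimize $\|e^k\|$ over all such polynomials. This proves (iii).

In (iv), the upper bound follows from (i) and $\sigma\ge\nu^{-1/2}$. For the converse, take the lengths $(H/2,H,\dots,H,H/2)$ and $d=0$. If $N$ is even, take $\gamma=0$, so that $s_N=\tanh(\sigma H/2)$. If $N$ is odd, let $\gamma\to\infty$, so that $s_N\to\coth(\sigma H/2)$. On the vector $(1,1,-1,-1,1,1,\dots)$, the odd subdomains then act as $\coth(\sigma H/2)$ and the even ones as $\tanh(\sigma H/2)$. So $4\coth^2(H/\sqrt\nu)$ is an eigenvalue of $M(0)$, or a limit of such eigenvalues. Finally, $M(d)\to4I$ as $d\to\infty$ by (i).
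\end{proof}

\begin{remark}
For $\theta=1/4$ we obtain the factor $1/\sinh^2x$, which has the form of the elliptic estimate in~\cite{Chaouqui2018} and is useful only if $\sinh x>1$. With $\theta_H$, no condition on the size of the subdomains is needed.
\end{remark}

\subsubsection{Optimal relaxation parameter}
We now fix the partition, $\nu$ and $\gamma$. As in~\cite{GanderLuII}, we look for the parameter $\theta_{\rm opt}$ that minimizes $\sup_{d\ge0}\rho(I-\theta M(d))$, where $\rho$ is the spectral radius. Put
\[
R_+(d):=\rho(Q^{-1}P),\qquad R_-(d):=\rho(P^{-1}Q),\qquad R(d):=\max\{R_+(d),R_-(d)\}.
\]
Then $R\ge1$, and the largest eigenvalue of $M(d)$ is $2+R(d)+1/R(d)$. Equioscillation between $d=0$ and $d=\infty$ gives
\begin{equation}\label{eq:star}
\theta^*:=\frac2{6+R(0)+1/R(0)}.
\end{equation}
For $N=2$ we have $R_\pm=(s_1/s_2)^{\pm1}$, and~\eqref{eq:star} is the parameter of~\cite{GanderLuII}.

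To see how $R_\pm$ depend on $d$, we reduce $N$ subdomains exactly to two. Choose a cut point $t_j\in I_j$ in each interior subdomain. Given $p,q>0$, set $p_1:=p$, $q_{N-1}:=q$, and
\[
p_j:=\coth\big(\sigma(\alpha_j-t_j)\big),\qquad q_{j-1}:=\coth\big(\sigma(t_j-\alpha_{j-1})\big),\qquad 1<j<N.
\]
We define
\[
\cR(p,q):=\inf_{t_2,\dots,t_{N-1}}\ \max_{1\le j\le N-1}p_jq_j .
\]
This function is nondecreasing in $p$ and in $q$. We call the partition symmetric if $H_j=H_{N+1-j}$ for all $j$. In that case $\cR(p,q)=\cR(q,p)$.

\begin{lemma}\label{lem:minmax}
With $\varsigma:=(-1)^N$, we have $R_+=\cR(s_1^{\varsigma},1/s_N)$ and $R_-=\cR(s_1^{-\varsigma},s_N)$. Both $R_\pm$ have an eigenvector without zero entries.
\end{lemma}

\begin{proof}
We treat $R_+$. For $R_-$, exchange $P$ and $Q$. In the minimization that defines an interior $S_j$, imposing $z(t_j)=0$ increases the minimum, and allowing a jump at $t_j$ decreases it. Thus
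\[
\diag(1/q_{j-1},1/p_j)\le S_j\le\diag(q_{j-1},p_j).
\]
Use the upper bound for the interior blocks of $P$ and the lower bound for those of $Q$. This gives diagonal matrices $D_P\ge P$ and $D_Q\le Q$, and the entries of $D_Q^{-1}D_P$ are the products $p_jq_j$ with $p=s_1^\varsigma$ and $q=1/s_N$. Hence $R_+\le\cR(s_1^\varsigma,1/s_N)$.

Let $\Theta$ be a diagonal matrix of signs that agree at the two ends of each interior subdomain of $Q$, and differ at the two ends of each interior subdomain of $P$. Then $\Theta$ commutes with $Q$. The matrices $Q^{-1}$ and $\Theta P\Theta$ are block diagonal with entrywise positive blocks. Their product $\Theta Q^{-1}P\Theta$ is therefore nonnegative and irreducible. By the Perron-Frobenius theorem, there is a vector $h>0$ with $\Theta P\Theta h=R_+Qh$, and in particular $Qh>0$. So $f:=\Theta h$ satisfies $Pf=R_+Qf$, and the entries of $Qf$ have the same signs as those of $f$.

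Let $z$ solve~\eqref{eq:z} in each subdomain, with interface values $f$. In an interior subdomain of $P$, the function $z$ changes sign, and we let $t_j$ be its zero. In an interior subdomain of $Q$, the two outward derivatives have the same sign, so $\dot z$ changes sign, and we let $t_j$ be its zero. In these two cases $z$ is a multiple of $\sinh(\sigma(t-t_j))$ and of $\cosh(\sigma(t-t_j))$, respectively. Hence $Pf=D_Pf$ and $Qf=D_Qf$. For these cut points, $p_jq_j=R_+$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:mono}
The function $d\mapsto\max\{1,R_+(d)\}$ is nonincreasing on $[0,\infty)$. Moreover, $R_-(d)>R_-(0)$ for all small $d>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minmax}, for the first claim it suffices to show that $\max\{1,p_jq_j\}$ is nonincreasing for fixed cut points. Each product has one of the forms
\[
\coth(\sigma\ell)\coth(\sigma L),\qquad\frac{\tanh(\sigma L)}{\tanh(\sigma\ell)},\qquad r:=\frac{\coth(\sigma\ell)}{s_N},
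\]
with fixed $\ell,L>0$. Primes denote derivatives in $d$, so that $\sigma'=d/\sigma\in[0,1)$. The first form is decreasing. The second is less than $1$ for all $d$ if $L<\ell$. If $L\ge\ell$, its logarithmic derivative is
\begin{equation}\label{eq:logder}
\frac d{\sigma^2}\Big(\frac{2\sigma L}{\sinh(2\sigma L)}-\frac{2\sigma\ell}{\sinh(2\sigma\ell)}\Big)\le0.
\end{equation}

For the third form we show that $r'<0$ wherever $r\ge1$. Suppose first that $w\le1$. Then $w'=(\sigma^2-\omega d)/\sigma^3>0$. By~\eqref{eq:ends}, $s_N$ has a positive derivative in $w$ and a nonnegative derivative in $\tanh(\sigma H_N)$. Hence $s_N'>0$ and $r'<0$.

Suppose next that $w>1$, and define $c=c(d)>0$ by $\omega=\sigma\coth(\sigma c)$. With $a:=\sigma c$, differentiation gives
\[
1=\sigma'\Big(\coth a-\frac a{\sinh^2a}\Big)-\frac{\sigma^2c'}{\sinh^2a}.
\]
The bracket is less than $1$, because $e^{-a}\sinh a<a$. Hence $c'<0$. Now $s_N=\coth(\sigma L)$ with $L:=H_N+c$, and $r\ge1$ means that $L\ge\ell$. In this case $r'/r$ is the sum of the expression in~\eqref{eq:logder} and of $2\sigma c'/\sinh(2\sigma L)<0$. This proves the first claim.

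Near $d=0$ we have $\sigma(d)=\sigma(0)+O(d^2)$ and $w(d)=w(0)+\sqrt\nu\,d+O(d^2)$. All entries of $P$ and $Q$ thus change by $O(d^2)$, except the last diagonal entry $s_N$ of $Q$, which has a positive derivative. The eigenvector $f$ for $R_-(0)$ has a nonzero last entry. Therefore $R_-(d)\ge f^TQ(d)f/f^TP(d)f>R_-(0)$ for small $d>0$.
\end{proof}

We can now answer the question raised in~\cite{GanderLuII} for \NN{2a}.

\begin{theorem}\label{thm:theta}
For every partition,
\[
\theta_{\rm opt}=\frac2{6+\bar R+1/\bar R},\qquad \bar R:=\max\Big\{R_+(0),\ \sup_{d\ge0}R_-(d)\Big\},
\]
and $\theta^*=\theta_{\rm opt}$ if and only if
\begin{equation}\label{eq:crit}
R_-(d)\le R_+(0)\quad\text{for all }d\ge0.
\end{equation}
The set of $\gamma\ge0$ for which this holds is empty, an interval $[0,\gamma_*]$, or $[0,\infty)$. In particular:
\begin{enumerate}
\item[(i)] If $N$ is even and $\gamma=0$, then $\theta^*$ is optimal for every partition.
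\item[(ii)] For a symmetric partition, and whatever $\nu$ and $\gamma$ are, $\theta^*$ is optimal if and only if $N$ is even.
\item[(iii)] Let $N=2$. If $H_1\le H_2$, then $\theta^*$ is optimal for all $\gamma$. If $H_1>H_2$, it is optimal if and only if $\gamma\le\gamma_*$, where
\[
0<\gamma_*<\sqrt\nu\coth\big((H_1-H_2)/\sqrt\nu\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:PQ}, $R_\pm(d)\to1$ as $d\to\infty$. Together with Lemma~\ref{lem:mono}, this gives $\sup_dR(d)=\bar R$. The eigenvalues of all the matrices $M(d)$ thus have infimum $4$ and supremum $2+\bar R+1/\bar R$, which gives $\theta_{\rm opt}$. So $\theta^*$ is optimal if and only if $\bar R=R(0)$. Since $\bar R>R_-(0)$ by Lemma~\ref{lem:mono}, this means $\bar R=R_+(0)$, which is~\eqref{eq:crit}.

The parameter $\gamma$ enters only through $s_N$, which increases with it. Hence $R_+$ is nonincreasing in $\gamma$, $R_-$ is nondecreasing, and both are continuous. The set defined by~\eqref{eq:crit} is therefore closed, and with any $\gamma$ it contains all smaller values.

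Suppose that $R_-\le R_+$ for all $d$. Then $R_+=R\ge1$ is nonincreasing, and~\eqref{eq:crit} holds. This is the case in (i): there $s_N<1<s_1$, so $\cR(1/s_1,s_N)\le\cR(s_1,1/s_N)$.

For a symmetric partition we have $1/s_1\le s_N\le s_1$. If $N$ is even, then
\[
R_-=\cR(1/s_1,s_N)\le\cR(1/s_1,s_1)=\cR(s_1,1/s_1)\le\cR(s_1,1/s_N)=R_+.
\]
If $N$ is odd, then
\[
R_-=\cR(s_1,s_N)\ge\cR(s_1,1/s_1)=\cR(1/s_1,s_1)\ge\cR(1/s_1,1/s_N)=R_+.
\]
In the odd case we get $\bar R>R_-(0)\ge R_+(0)$, so~\eqref{eq:crit} fails. This proves (ii).

Let $N=2$. If $H_1\le H_2$, then $s_2\le\coth(\sigma H_2)\le s_1$, and $R_-\le R_+$ for all $d$. Let $H_1>H_2$. We have $R_-\le s_2\le\max\{1,w\}\le1+\gamma/\sqrt\nu$ for all $d$, whereas $R_+(0)>1$ at $\gamma=0$. So~\eqref{eq:crit} holds for small $\gamma$. On the other hand, \eqref{eq:crit} implies $R_-(0)<R_+(0)$, that is, $s_2<s_1$ at $d=0$. There $w=\gamma/\sqrt\nu$, and $s_2<s_1$ is equivalent to $w<\coth((H_1-H_2)/\sqrt\nu)$.
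\end{proof}

\begin{remark}
In case (i), in case (ii) with $N$ even, and in case (iii) with $H_1\le H_2$, the proof shows that $R$ is nonincreasing. If one optimizes only over $d\ge d_1$, the optimal parameter in these cases is therefore~\eqref{eq:star} with $R(0)$ replaced by $R(d_1)$.
\end{remark}

\subsubsection{Optimality among local methods}
The exact interface values solve $\Lambda f=b$, where $-b$ is the vector of jumps after a Dirichlet step with zero interface data. A \emph{method of range $m$} is any map $b\mapsto F(b)$ such that $F(b)_j$ depends only on the $b_l$ with $|l-j|<m$. It may be nonlinear, and it may use full knowledge of $A$, $\nu$, $\gamma$ and the partition. Any procedure that starts from $b$ and performs $m-1$ further rounds of parallel subdomain solves, with exchanges only between neighbors, has range $m$. In particular, $k$ iterations of \NN{2a} from $f^0=0$ have range $2k$.

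\begin{theorem}\label{thm:lower}
Fix $A$, $\nu$, $\gamma$, $H$ and $m\ge1$. For each $N$, let $F_N$ be a method of range $m$ on $N$ subdomains of length $H$. Then
\[
\liminf_{N\to\infty}\ \sup_{f\ne0}\frac{\|f-F_N(\Lambda f)\|}{\|f\|}\ge\frac1{\cosh(m\sigma_1H)}.
\]
For $m=2k$, this bound is attained by the iteration of Theorem~\ref{thm:main}(iii).
\end{theorem}

\begin{proof}
We take $f$ in the mode $d_1$ and keep only this component of the error, which does not increase its norm. Put $x=\sigma_1H$ and $p:=\lfloor(N-1)/(2m)\rfloor$, and assume that $p\ge3$. Let $z$ be the continuous function that equals $1$ at $\alpha_{2ml}$ for $l=1,\dots,p$ and solves~\eqref{eq:z} elsewhere. Let $f$ be the vector of its interface values. Then $b:=\Lambda f$ vanishes except at the indices $2ml$. Each of the $p-1$ inner pieces of $z$ has energy $2\sigma_1\tanh(mx)$, and each of the two outer pieces has energy at most $\sigma_1\coth x$. Thus
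\[
\|f\|^2\le2\sigma_1\big((p-1)\tanh(mx)+\coth x\big).
\]
Consider the indices $j=(2l+1)m$ with $l=1,\dots,p-1$. There $f_j=1/\cosh(mx)$ and $b_i=0$ for $|i-j|<m$, so that $F_N(b)_j=F_N(-b)_j$. Hence the vector
\[
v:=\tfrac12\big(f-F_N(b)\big)-\tfrac12\big(-f-F_N(-b)\big)
\]
equals $1/\cosh(mx)$ at these indices. Minimizing the energy between consecutive ones gives
\[
\|v\|^2\ge2\sigma_1(p-2)\frac{\tanh(mx)}{\cosh^2(mx)}.
\]
One of the two errors, for $f$ or for $-f$, has norm at least $\|v\|$. It remains to let $p\to\infty$.
\end{proof}

\begin{remark}
The theorem shows that the slow convergence for small $\sigma_1H$ cannot be cured by other local transmission conditions. It requires communication over a longer range, for example a coarse correction.
\end{remark}

\subsection{Algorithm \texorpdfstring{\NN{3a}}{NN3a}}
By~\eqref{eq:id}, the dual error solves $\ddot\mu=\sigma^2\mu$ with $\dot\mu(0)=d\mu(0)$ and $\gamma\dot\mu(T)+\beta\mu(T)=0$, where $\beta:=1-\gamma d$. Formula~\eqref{eq:M} therefore holds with matrices $\tilde P$ and $\tilde Q$ in which $s_1$ and $s_N$ are replaced by
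\[
\tilde s_1=\frac{\sigma\tanh(\sigma H_1)+d}{\sigma+d\tanh(\sigma H_1)},\qquad
\tilde s_N=\frac{\gamma\sigma\tanh(\sigma H_N)+\beta}{\gamma\sigma+\beta\tanh(\sigma H_N)}.
\]
We have $\tanh(\sigma H_1)\le\tilde s_1<1$. The denominator of $\tilde s_N$ is positive because $\sigma>d$. Its numerator is $1-\eta(d)$, where
\[
\eta(d):=\gamma\big(d-\sigma\tanh(\sigma H_N)\big),
\]
and it can change sign. This is the essential difference from \NN{2a}.

\begin{theorem}\label{thm:dual}
Algorithm \NN{3a} is well defined and converges for some $\theta>0$ if and only if $\eta(d_i)<1$ for all $i$. If $\gamma<2H_N$, this condition holds for every $A$. In that case Theorem~\ref{thm:main}(i)--(iii) hold for \NN{3a}, in the norm defined by $\tilde P+\tilde Q$, with $H$ replaced by
\[
\tilde H:=\min\{H,\,2H_N-\gamma\}.
\]
\end{theorem}

\begin{proof}
If $\eta(d_i)<1$ for all $i$, then $\tilde P$ and $\tilde Q$ are positive definite. All eigenvalues of the matrices $\tilde M(d_i)$ are then real and at least $4$, and small $\theta$ gives convergence. If $\eta(d_i)=1$, the Neumann problem in $I_N$ is singular. If $\eta(d_i)>1$, then $\det\tilde Q<0<\det\tilde P$, and
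\[
\det\tilde M=\frac{\det(\tilde P+\tilde Q)^2}{\det\tilde P\,\det\tilde Q}\le0.
\]
So $\tilde M$ has a real eigenvalue that is not positive, and $\rho(I-\theta\tilde M)\ge1$ for all $\theta>0$.

For the second part, write
\[
\tilde s_N=\frac{1-\kappa e^{-2\sigma H_N}}{1+\kappa e^{-2\sigma H_N}},\qquad\kappa:=\frac{\gamma(\sigma+d)-1}{\gamma(\sigma-d)+1}.
\]
We have $-1\le\kappa\le\max\{0,2\gamma\sigma-1\}\le e^{\gamma\sigma}$. Hence $|\kappa|e^{-2\sigma H_N}\le e^{-\sigma\tilde H}$, and $\tilde s_N$ lies between $\tanh(\sigma\tilde H/2)$ and $\coth(\sigma\tilde H/2)$. Thus~\eqref{eq:PQ} holds for $\tilde P$, $\tilde Q$ and $\tilde H$, and we conclude as in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:dual}
Since $\tanh a\le a$, we have $\eta(d)\ge\gamma\big(d-H_N(d^2+\nu^{-1})\big)$. At $d=1/(2H_N)$ this equals $\gamma\big(1/(4H_N)-H_N/\nu\big)$. So for any $\gamma>0$, \NN{3a} fails if the last subdomain is short enough and $A$ has an eigenvalue near $1/(2H_N)$. This cannot be seen from the limits $d=0$ and $d\to\infty$. For $\gamma=0$, on the other hand, $\tilde M$ is the matrix $M$ of the reversed partition, up to reversing the order of the interfaces, and Theorem~\ref{thm:theta} applies to \NN{3a} as well.
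\end{remark}

\subsection{The remaining algorithms of Categories II and III}
The two-subdomain picture of~\cite{GanderLuII} for the other four variants persists with many subdomains. In each case we write the iteration matrix of a mode as $I-\theta M$.

\begin{theorem}\label{thm:others}
For $N\ge3$, \NN{2b} and \NN{3b} do not converge for any $\theta>0$. For \NN{2c} and every $N\ge2$, the spectrum of $M$ lies in $[2\tanh^2(\sigma H/2),4\coth^2(\sigma H)]$. If $\gamma<2H_N$, the same holds for \NN{3c} with $\tilde H$ in place of $H$. With a suitable $\theta$, these two algorithms are thus weakly scalable.
\end{theorem}

\begin{proof}
Brackets denote jumps at an interface. By~\eqref{eq:id}, $[z]=0$ implies $[\dot\mu]=\nu d[\dot z]$, and $[\mu]=0$ implies $[\dot z]=-d[\dot\mu]$. In \NN{2b}, the two values of $\dot\phi$ at an interface sum to zero, so the sum of the values of $\psi$ is $-d$ times that of $\phi$. In \NN{3b}, the sum of the values of $\phi$ is likewise $\nu d$ times that of $\psi$. Whenever the algorithms are defined, we obtain
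\[
M_{\rm 2b}=-\nu d^2(\tilde P^{-1}+\tilde Q^{-1})(P+Q),\qquad M_{\rm 3b}=-\nu d^2(P^{-1}+Q^{-1})(\tilde P+\tilde Q).
\]
In each product, one factor is positive definite. For $N\ge3$, the other one is symmetric with a positive first diagonal entry. So $M$ has an eigenvalue that is not positive.

In \NN{2c}, the condition at a right end reads $\dot\psi+(\sigma^2/d)\psi=[\dot z]$. The Neumann step thus uses the matrices $\hat S_j$ obtained from $S_j$ by adding $\sigma/d$ to the diagonal entry of the right interface, if there is one. The case $d=0$ is obtained as a limit. Let $\mathcal N$ be the matrix assembled from the $\hat S_j^{-1}$, so that $M=\mathcal N(P+Q)$. From $\hat S_j\ge S_j$ we get $\mathcal N\le P^{-1}+Q^{-1}$, which gives the upper bound. For $j\ge2$, let $v$ be the unit vector of the left interface of $I_j$. The Cauchy-Schwarz inequality gives
\[
\hat S_j^{-1}\ge\frac{vv^T}{v^TS_jv}\ge\tanh(\sigma H/2)\,vv^T.
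\]
Hence $\mathcal N\ge\tanh(\sigma H/2)I$, and~\eqref{eq:PQ} gives the lower bound. In \NN{3c}, the condition at a left end reads $-\dot\phi+(\sigma^2/d)\phi=[\dot\mu]$. The same argument applies with left and right exchanged, using $\tilde P$ and $\tilde Q$.
\end{proof}

\section{More general parabolic constraints}\label{sec:general}
Let now $A\in C^1([0,T];\R^{n\times n})$ be arbitrary, and write $A=A_s+K$ with $A_s$ symmetric and $K$ skew-symmetric. We choose a symmetric matrix function $G$ of class $C^2$, and put
\[
B:=A-G,\qquad\D z:=\dot z+Bz,\qquad W:=\nu^{-1}I+GA+A^TG-G^2-\dot G.
\]
Algorithm NN$_G$ is~\eqref{eq:Dir}--\eqref{eq:upd} with $\dot\psi$ replaced by $\D\psi=\nu^{-1}\phi-G\psi$ in~\eqref{eq:Neu}. The jumps of $\dot y$ and $\D y$ agree, since the result of the Dirichlet step is continuous. If $A$ is constant and symmetric, the choice $G=A$ gives back \NN{2a}, with $W=A^2+\nu^{-1}I$.

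Expanding the squares, with $(\cdot,\cdot)$ the Euclidean inner product, we find
\begin{equation}\label{eq:null}
|\dot z+Az|^2+\nu^{-1}|z|^2=|\D z|^2+(Wz,z)+\frac d{dt}(Gz,z).
\end{equation}
Define $a_j(z):=\int_{I_j}\big(|\D z|^2+(Wz,z)\big)$. For $j=1$ we impose $z(0)=0$, and for $j=N$ we add the term $\big((G(T)+\gamma\nu^{-1}I)z(T),z(T)\big)$. By~\eqref{eq:null}, $a_j$ differs from $2/\nu$ times the local cost with $\hat y=0$ only by terms at the interfaces. For given interface values, it therefore has a unique minimizer, which is the solution of the homogeneous Dirichlet problem in $I_j$.

In this section, $S_j$ is the symmetric matrix whose quadratic form is this minimum. Integration by parts shows that $S_j$ maps the interface values to the outward values of $\D z$. We assemble $P$ and $Q$ as before. If they are invertible, the iteration matrix is $I-\theta M$ with $M$ given by~\eqref{eq:M}. We put $\|e\|^2:=e^T(P+Q)e$, which is again $2/\nu$ times the excess cost.

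We assume that there are constants $\sigma_0>0$ and $\epsilon\ge0$ such that, with $\Sigma:=W^{1/2}$,
\begin{equation}\label{eq:hyp}
G(T)+\gamma\nu^{-1}I\ge0,\qquad W\ge\sigma_0^2I,\qquad\big|\tfrac12(\dot\Sigma v,v)-(\Sigma v,Bv)\big|\le\epsilon|\Sigma v|^2
\end{equation}
for all $t$ and $v$. Corollary~\ref{cor:general} will show that this can be arranged for every $A$. Diagonalization is replaced by a comparison with the function
\[
\varphi(t):=\epsilon+\sqrt{1+\epsilon^2}\,\coth\big(\sqrt{1+\epsilon^2}\,\sigma_0t\big),\qquad t>0.
\]
This function and its reciprocal $\chi:=1/\varphi$, with $\chi(0)=0$, satisfy the Riccati equations
\begin{equation}\label{eq:ric}
\dot\varphi=\sigma_0(1+2\epsilon\varphi-\varphi^2)<0,\qquad\dot\chi=\sigma_0(1-2\epsilon\chi-\chi^2)>0.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $I\subset[0,T]$ be an interval of length $\ell$ with end points $t_0$ and $\alpha$, in either order, and let $E(z):=\int_I\big(|\D z|^2+|\Sigma z|^2\big)$. Let $f\in\R^n$. Every $z\in H^1(I)^n$ with $z(\alpha)=f$ satisfies
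\[
E(z)\ge\varphi(\ell)^{-1}(\Sigma(\alpha)f,f).
\]
Moreover, there is such a $z$ with $z(t_0)=0$ and $E(z)\le\varphi(\ell)(\Sigma(\alpha)f,f)$.
\end{lemma}

\begin{proof}
Reversing time and changing the sign of $B$ preserves $E$ and the last two conditions in~\eqref{eq:hyp}. After a shift we can thus assume that $t_0=0$ and $\alpha=\ell$. These two conditions give
\[
\Big|\frac d{dt}(\Sigma z,z)-2(\Sigma z,\D z)\Big|\le2\epsilon|\Sigma z|^2,\qquad0\le(\Sigma z,z)\le\sigma_0^{-1}|\Sigma z|^2.
\]
Using $2\chi(\Sigma z,\D z)\le\chi^2|\Sigma z|^2+|\D z|^2$ and~\eqref{eq:ric}, we get
\[
\frac d{dt}\big(\chi(\Sigma z,z)\big)\le\Big(\frac{\dot\chi}{\sigma_0}+2\epsilon\chi+\chi^2\Big)|\Sigma z|^2+|\D z|^2=|\Sigma z|^2+|\D z|^2.
\]
Integration over $I$ gives the first claim.

For the second claim, let $z$ solve the linear equation $\D z=\varphi\Sigma z$ in $(0,\ell]$ with $z(\ell)=f$. Since $\dot\varphi<0$,
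\[
\frac d{dt}\big(\varphi(\Sigma z,z)\big)\ge\Big(\frac{\dot\varphi}{\sigma_0}-2\epsilon\varphi+2\varphi^2\Big)|\Sigma z|^2=(1+\varphi^2)|\Sigma z|^2=|\Sigma z|^2+|\D z|^2.
\]
Integrating over $(t,\ell)$, we find
\[
\varphi(t)\big(\Sigma(t)z(t),z(t)\big)+\int_t^\ell\big(|\D z|^2+|\Sigma z|^2\big)\le\varphi(\ell)(\Sigma(\ell)f,f).
\]
As $t\to0$ we have $\varphi(t)\to\infty$, so $z(t)\to0$. The same inequality shows that $z\in H^1(I)^n$ and gives the bound on $E(z)$.
\end{proof}

\begin{theorem}\label{thm:general}
Assume~\eqref{eq:hyp}, and define $\xi>0$ by $\coth(\xi/2)=\varphi(H/2)$. For every $N$ and every partition, NN$_G$ is well defined, and the spectrum of $M$ lies in $[4,4\coth^2\xi]$. Statements (ii) and (iii) of Theorem~\ref{thm:main} hold with $x=\xi$. For all values of $\sigma_0$, $\epsilon$ and $H$, there is a problem for which $4\coth^2\xi$ is an eigenvalue of $M$.
\end{theorem}

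\begin{proof}
Consider the intervals of length $H/2$ on both sides of each interface. By~\eqref{eq:H}, they lie in $[0,T]$ and do not overlap. To bound $a_j$ from below, we apply the first part of Lemma~\ref{lem:trace} on these intervals and drop the remaining terms, which are nonnegative. To bound its minimum from above, we extend the functions of the second part by zero. With $\Sigma_\Gamma:=\diag(\Sigma(\alpha_1),\dots,\Sigma(\alpha_{N-1}))$, this gives
\[
\tanh(\xi/2)\,\Sigma_\Gamma\le P,\ Q\le\coth(\xi/2)\,\Sigma_\Gamma.
\]
In particular $P$ and $Q$ are invertible. This estimate replaces~\eqref{eq:PQ} in the proof of Theorem~\ref{thm:main}(i)--(iii).

For sharpness, take $n=1$, $\nu=\sigma_0^{-2}$, $A=d:=\epsilon\sigma_0$, $G=0$, $\gamma=0$, $N=2$ and $H_1=H_2=H/2$. Then~\eqref{eq:hyp} holds, and $\sigma=\sigma_0\sqrt{1+\epsilon^2}$. By~\eqref{eq:ends},
\[
P=\sigma s_1+d=\sigma_0\varphi(H/2),\qquad Q=\sigma s_2-d=\frac{\sigma^2-d^2}{\sigma\coth(\sigma H/2)+d}=\frac{\sigma_0}{\varphi(H/2)}.
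\]
Hence $M=4\coth^2\xi$.
\end{proof}

\begin{corollary}\label{cor:general}
Assumption~\eqref{eq:hyp} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $A(t)$ is arbitrary and $G=0$. One can take $\sigma_0=\nu^{-1/2}$ and $\epsilon=\sqrt\nu\max_t\|A_s(t)\|_2$.
\item[(ii)] $A$ is constant and normal, $A_s\ge d_1I$ with $d_1\ge0$, and $G=A_s$. One can take $\sigma_0=\sqrt{d_1^2+\nu^{-1}}$ and $\epsilon=0$. Then $\xi=\sigma_0H$, as in the symmetric case.
\item[(iii)] $A$ is constant, $|Kv|^2\le c^2(A_sv,v)$ for some $c>0$ and all $v$, and $G=\vartheta A_s$ with $\vartheta:=\min\{1,1/(27\nu c^4)\}$. One can take
\[
\sigma_0=(2\nu)^{-1/2},\qquad\epsilon=(1-\vartheta)\sqrt{2/\vartheta}+c\,(\nu/\vartheta)^{1/4}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $W=\nu^{-1}I$ and $(Bv,v)=(A_sv,v)$. In (ii), $K$ commutes with $A_s$. So $W=A_s^2+\nu^{-1}I$, and $\Sigma B=\Sigma K$ is skew-symmetric.

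In (iii), the hypothesis implies $A_s\ge0$. Let $|v|=1$ and $a:=|A_sv|$, so that $|Kv|\le c\sqrt a$. Using $2ca^{3/2}\le\frac12a^2+\frac{27}2c^4$, we get
\[
\begin{aligned}
(Wv,v)&=\nu^{-1}+\vartheta(2-\vartheta)a^2+2\vartheta(A_sv,Kv)\\
&\ge\nu^{-1}+\vartheta\big(a^2-2ca^{3/2}\big)\ge\tfrac12\big(\nu^{-1}+\vartheta a^2\big).
\end{aligned}
\]
This gives $\sigma_0$. It also gives $a\le\sqrt{2/\vartheta}\,|\Sigma v|$ and $\sqrt a\le(\nu/\vartheta)^{1/4}|\Sigma v|$. Therefore $|Bv|\le(1-\vartheta)a+c\sqrt a\le\epsilon|\Sigma v|$.
\end{proof}

Case (i) gives a weakly scalable algorithm for every $A$, but its rate depends on the mesh. Case (iii) applies to Galerkin discretizations of $-\Delta+\mathbf b\cdot\nabla$ in an $L^2$-orthonormal basis, with Dirichlet conditions and a bounded divergence-free field $\mathbf b$. There one can take $c=\|\mathbf b\|_\infty$. The rate is then independent of the mesh, of $N$ and of $\gamma$, for every $\nu$ and every strength of convection.

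\begin{remark}
The choice $G=A_s$ does not work for all $A$ with $A_s\ge0$. Take $N=2$ and
\[
A=\begin{pmatrix}1&-1&0\\1&0&-1\\0&1&0\end{pmatrix},\qquad G=A_s=vv^T,\qquad v:=(1,0,0)^T.
\]
The polynomial $\det(\zeta I+A)=\zeta^3+\zeta^2+2\zeta+1$ is stable by the Routh-Hurwitz criterion, so $e^{-tA}\to0$ as $t\to\infty$. The derivative of the squared Frobenius norm $\|e^{-tA}\|_F^2$ is $-2|e^{-tA^T}v|^2$. Hence
\[
Y:=\int_0^{\alpha_1}|e^{-tA^T}v|^2\,dt=\tfrac12\big(3-\|e^{-\alpha_1A}\|_F^2\big)>1
\]
for large $\alpha_1$. Let $z$ solve $\dot z+Az=e^{-(\alpha_1-t)A^T}v$ with $z(0)=0$. Then $(z(\alpha_1),v)=Y$, and~\eqref{eq:null} gives $a_1(z)=Y-Y^2+\nu^{-1}\int_{I_1}|z|^2$. This is negative for large $\nu$, so $P$ has a negative eigenvalue, while $Q$ is positive definite by~\eqref{eq:null}. Either the Neumann problem in $I_1$ is singular, or $Q^{-1}P$ has an eigenvalue $r<0$. In the second case $M$ has the eigenvalue $(1+r)^2/r\le0$, and no $\theta>0$ gives convergence.
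\end{remark}

\section{Examples}\label{sec:ex}
The values below come from evaluating our formulas on the two test cases of~\cite{GanderLuII}, with all eigenvalues $d\ge0$ allowed.

\textbf{Case A} has $\nu=0.1$, $\gamma=0$ and $H_1=H_2=0.5$, so that $H=1$. Theorem~\ref{thm:main} gives $\theta_H\approx0.249$ and the factor $3.6\cdot10^{-3}$. This parameter coincides with $\theta^*$, which is optimal by Theorem~\ref{thm:theta}. If the horizon is extended by any number of further subdomains of length $0.5$, then $H=0.5$. The parameter $\theta_H\approx0.229$ then gives a factor below $0.085$ for all $N$.

\textbf{Case B} has $\nu=\gamma=10$, $H_1=1$ and $H_2=4$. Since $H_1\le H_2$, the value $\theta^*\approx0.214$ is optimal for \NN{2a}, as was observed numerically in~\cite{GanderLuII}. Now move the interface so that $H_1=4.5$ and $H_2=0.5$. Then $\gamma_*<3.8$, so $\theta^*$ is no longer optimal, although \NN{2a} still converges with $\theta_H$. Moreover, Remark~\ref{rem:dual} gives $\eta(d)\ge1.3$ for $d\in[0.2,1.8]$. If $A$ has an eigenvalue in this interval, \NN{3a} does not converge for any $\theta>0$.

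\section{Conclusion}\label{sec:conclusion}
The primal algorithm \NN{2a} converges on every partition, with the sharp factor $1/\cosh(2\sigma_1H)$. With Chebyshev relaxation it attains the best error bound that any local method can have on long chains. The equioscillation parameter is optimal exactly under condition~\eqref{eq:crit}, which for symmetric partitions is decided by the parity of $N$. The dual algorithm \NN{3a} satisfies the same estimate when $\gamma=0$, but a final penalty can destroy its convergence, so \NN{2a} is the safer choice. With a Robin correction step, the analysis of \NN{2a} extends to nonsymmetric and time-dependent operators.

Our analysis is continuous in time and assumes that the control acts on the whole spatial domain. The bounds for \NN{2c} and \NN{3c} are not claimed to be sharp, and we have not analyzed the three algorithms of Category I in~\cite{GanderLuII}. When~\eqref{eq:crit} fails, $\theta_{\rm opt}$ is given by a maximization in one variable rather than in closed form.

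\end{document}
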